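# Two labelled particles suffice: a short proof of the covariance formulas for the Fleming–Viot system on the cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corujo (2020) expressed the equilibrium covariances of the Fleming–Viot particle system on a cycle through Chebyshev polynomials, and proved propagation of chaos uniformly in time with explicit constants. We give short, self-contained proofs of both results. If the particles are labelled, the displacement between two of them has the stationary law of a symmetric random walk that is reset to 0 at a constant rate. This law is a hyperbolic cosine, which gives the covariance formula. The same two-particle equation gives the time-dependent upper bounds in a stronger form.

## 1. Introduction

### The model

Fix integers $K\ge3$, $N\ge2$ and reals $\theta,p>0$. On $G=\mathbb Z/K\mathbb Z$ let
$$Qf(x)=f(x+1)-f(x)+\theta\,[f(x-1)-f(x)],\qquad P_t=e^{tQ}.$$
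Each of $N$ particles walks with generator $Q$. At rate $p$ it is killed and restarts at the position of one of the other particles, chosen uniformly. The occupation numbers $\eta_t$ form an irreducible Markov chain, which moves a particle from $x$ to $y\neq x$ at rate
$$\eta(x)\Big(Q(x,y)+\frac{p\,\eta(y)}{N-1}\Big).\tag{1}$$

Write $\nu_N$ for its stationary law, $m_t=\eta_t/N$ for the empirical measure, and $\alpha$ for the uniform law on $G$. Since the killing rate is constant, a single walk started from $\nu$ and conditioned to survive until time $t$ has law $\nu P_t$. We write $\mu(f)=\sum_x\mu(x)f(x)$, and $\|\cdot\|$ is the Euclidean norm on $\mathbb R^G$. Put
$$a=1+\theta,\qquad c=\frac{2p}{N-1},\qquad \rho=2a\sin^2\frac{\pi}{K},\qquad \beta=2+\frac ca=2\cosh u\quad(u>0).$$
In [1], the constants $c,\rho,\beta$ are called $p_N,\rho_K,\beta_N$.

### Results

The central result of [1] is its Theorem 1.4, the exact covariance formula. It consists of (2) and (4) below.

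**Theorem A.** For $0\le k\le K-1$,
$$C(k):=\operatorname{Cov}_{\nu_N}\Big[\frac{\eta(0)}N,\frac{\eta(k)}N\Big]=\frac{N-1}{KN}\,h(k)+\frac{\mathbf 1_{\{k=0\}}}{KN}-\frac1{K^2},\tag{2}$$
where
$$h(k)=\tanh\frac u2\cdot\frac{\cosh\big((K/2-k)u\big)}{\sinh(Ku/2)}.\tag{3}$$
In terms of the Chebyshev polynomials $T_j,U_j$ evaluated at $\beta/2$, with $U_{-1}=0$, we have for $0\le k\le n$
$$h(k)=\frac{2}{\beta+2}\,\frac{T_{n-k}}{U_{n-1}}\quad\text{if }K=2n,\qquad h(k)=\frac{U_{n-k}-U_{n-k-1}}{U_n+U_{n-1}}\quad\text{if }K=2n+1.\tag{4}$$

The other substantial result of [1] is its Theorem 1.9, on bounds uniform in time. The next theorem strengthens its two upper bounds.

**Theorem B.** Start from any deterministic configuration. Put $\mu_t=m_0P_t$, $V=C(0)$ and $b=c+2a/N$. Then $\mathbb E\,m_t=\mu_t$, and for all $t\ge0$ and $k\in G$,
$$\big|\operatorname{Var}m_t(k)-V\big|\le b\,e^{-\rho t}\,\frac{1-e^{-ct}}{c}+e^{-(c+2\rho)t}\,V,\tag{5}$$
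$$\mathbb E\|m_t-\mu_t\|^2\le\min\Big\{KV,\ b\,\frac{1-e^{-2\rho t}}{2\rho}\Big\}.\tag{6}$$
The left side of (6) tends to $KV$ as $t\to\infty$. Thus $KV$ is the best possible bound uniform in time.

### Previous work

The only earlier proof of Theorem A that I know is Corujo's [1], which follows the method of Cloez and Thai [2] for the complete graph. It computes the generator on the products $\eta(k)\eta(l)$ in three cases (Lemma 3.2 and the appendix). It then derives a circulant system with a source at three sites (Lemma 3.3 and Proposition 3.4). It solves that system separately for even and odd $K$, using four auxiliary families of polynomials (Lemmas 3.5 and 3.6). For Theorem 1.9 it analyses a system of $K^2$ differential equations through Kronecker sums.

Later, Corujo [3] found the spectrum of the neutral Moran generator for a general mutation matrix. Cloez and Corujo [4] proved uniform propagation of chaos at rate $N^{-1/2}$, and a central limit theorem, for much more general Moran models. Those theorems do not supply the finite-$N$ covariances or the explicit constants of [1].

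### What is new

Theorem A is Corujo's, and the contribution here is its proof (Sections 2 and 3). It uses one exchangeability identity and one constant-coefficient recurrence. There is no generator computation on occupation numbers and no matrix to invert. The parity of $K$ matters only when (3) is rewritten as (4).

Theorem B is proved from the same identity through one scalar differential equation (Section 4). It improves on [1] in two ways:

- The bound (5) decays at the rate $\rho$, which does not depend on $N$. The rate in [1] is $\min(c,\rho)$, which tends to 0 as $N\to\infty$.
- The bound (6) has no asymptotic remainder, and it identifies the supremum over time exactly.

Section 5 recovers the statements of [1] in their original form. The exception is a group of lower bounds that are false as printed because of a normalisation slip. For these we give a counterexample and prove corrected versions.

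The ingredients have a history. Closed equations for the difference of two sampled types go back to the stepwise mutation model [5, 6, 7]. Carlen, Degond and Wennberg [8, Proposition 4.1] use the closure of the two-particle marginal in a related model on the circle. A remark in [2] suggests that coalescent methods might recover the correlations on the complete graph. Transporting the test function by the semigroup is a standard device, used for instance in [4]. No result from these papers is assumed below.

## 2. The two-particle equation

Keep the labels, and let $X_t=(X^1_t,\dots,X^N_t)\in G^N$ be the positions. Each particle walks with generator $Q$. For each ordered pair $i\ne j$, particle $i$ copies the position of particle $j$ at rate $p/(N-1)=c/2$. The occupation numbers then have the rates (1). The dynamics is invariant under permutations of the labels, so if $X_0$ is exchangeable then so is $X_t$.

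**Lemma.** Let $X_0$ be exchangeable and $\psi:G^2\to\mathbb R$. Write $Q_1,Q_2$ for $Q$ acting on the first and second variable. Then
$$\frac{d}{dt}\mathbb E\,\psi(X^1_t,X^2_t)=\mathbb E\,(Q_1+Q_2)\psi(X^1_t,X^2_t)+c\,\mathbb E\big[\psi(X^1_t,X^1_t)-\psi(X^1_t,X^2_t)\big].\tag{7}$$

*Proof.* Apply Kolmogorov's equation. The walk steps give the first term. Particle 1 copying a particle $j\ge3$ contributes
$$\tfrac c2\,\mathbb E\big[\psi(X^j_t,X^2_t)-\psi(X^1_t,X^2_t)\big],$$
which is zero by exchangeability. The same holds for particle 2. The two copying moves within the pair give the second term, because $X^1_t$ and $X^2_t$ have the same law. ∎

Expanding $m_t(f)=\frac1N\sum_if(X^i_t)$ and using exchangeability also gives
$$\mathbb E[m_t(f)\,m_t(g)]=\frac1N\,\mathbb E\big[f(X^1_t)g(X^1_t)\big]+\frac{N-1}N\,\mathbb E\big[f(X^1_t)g(X^2_t)\big].\tag{8}$$

## 3. Proof of Theorem A

The labelled chain is finite and irreducible. Let $X$ have its stationary law, so that its occupation numbers have law $\nu_N$. By uniqueness, the law of $X$ is invariant under permutations of the labels and under rotations of $G$. Define
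$$h(k)=\mathbb P(X^2-X^1=k).$$
By rotation invariance, $\mathbb E[\eta(k)/N]=1/K$ and $\mathbb P(X^1=0,X^2=k)=h(k)/K$. So (8), with $f=\mathbf 1_{\{0\}}$ and $g=\mathbf 1_{\{k\}}$, gives (2).

It remains to compute $h$. The difference $X^2-X^1$ increases by one when particle 2 steps forward or particle 1 steps back. The total rate of these steps is $a$. Walk steps decrease it by one at the same rate. Hence (7), with $\psi(x,y)=\mathbf 1_{\{y-x=k\}}$, reads
$$0=a\,[h(k-1)-2h(k)+h(k+1)]+c\,[\mathbf 1_{\{k=0\}}-h(k)],\qquad k\in G.\tag{9}$$

For $1\le k\le K-1$ this says $h(k-1)+h(k+1)=2h(k)\cosh u$. Therefore
$$h(k)=A\cosh\big((K/2-k)u\big)+B\sinh\big((K/2-k)u\big),\qquad 0\le k\le K.$$
The condition $h(0)=h(K)$ forces $B=0$. Equation (9) at $k=0$ then becomes
$$\cosh u-1=h(0)\cosh u-h(1)=A\sinh(Ku/2)\sinh u .$$
Since $(\cosh u-1)/\sinh u=\tanh(u/2)$, this proves (3).

Finally, at $\beta/2=\cosh u$ we have $T_j=\cosh ju$ and $U_{j-1}=\sinh(ju)/\sinh u$. Thus (4) is (3) rewritten with the identities
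$$\tanh\frac u2=\frac{2\sinh u}{\beta+2},\qquad U_j-U_{j-1}=\frac{\cosh((j+\frac12)u)}{\cosh(u/2)},\qquad U_j+U_{j-1}=\frac{\sinh((j+\frac12)u)}{\sinh(u/2)}.$$
This completes the proof. ∎

## 4. Proof of Theorem B

The characters $x\mapsto e^{2\pi ijx/K}$ form an orthogonal eigenbasis for $Q$ and for its transpose. The eigenvalues have real parts $-2a\sin^2(\pi j/K)$. Hence
$$\|P_tf\|\le e^{-\rho t}\|f\|\quad\text{and}\quad\|fP_t\|\le e^{-\rho t}\|f\|\qquad\text{whenever }\textstyle\sum_xf(x)=0.\tag{10}$$

Label the initial particles uniformly at random, so that $X_0$ is exchangeable. Equation (7) with $\psi(x,y)=f(x)$ gives $\frac d{dt}\mathbb Ef(X^1_t)=\mathbb E\,Qf(X_t^1)$. So $X^1_t$ has law $\mu_t$, and $\mathbb E\,m_t=\mu_t$.

**Step 1: an exact formula for the variance.** Fix $t$ and $f:G\to\mathbb R$. Put $g_s=P_sf$ and
$$\Gamma g(x)=\big(Q(g^2)-2gQg\big)(x)=(g(x+1)-g(x))^2+\theta\,(g(x-1)-g(x))^2.$$
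For $0\le s\le t$ let
$$v(s)=\mu_{t-s}(g_s^2),\qquad \phi(s)=\mathbb E\big[g_s(X^1_{t-s})\,g_s(X^2_{t-s})\big],\qquad y(s)=\mathbb E\big[m_{t-s}(g_s)^2\big].$$

Differentiating gives $v'=-\mu_{t-s}(\Gamma g_s)$. In $\phi'$, the $Q$-terms from (7) cancel those from $\partial_sg_s=Qg_s$, leaving $\phi'=c(\phi-v)$. By (8), $y=\frac1Nv+\frac{N-1}N\phi$. Therefore
$$y'=\frac{v'}N+c\,(y-v)=cy-\mu_{t-s}(H_s),\qquad\text{where }H_s=c\,g_s^2+\frac1N\Gamma g_s .$$
Since $m_0$ is deterministic, $y(t)=\mu_t(f)^2$. Integrating $(e^{-cs}y)'$ over $[0,t]$ yields
$$\operatorname{Var}m_t(f)=y(0)-\mu_t(f)^2=\int_0^te^{-cs}\big[\mu_{t-s}(H_s)-c\,\mu_t(f)^2\big]\,ds.\tag{11}$$

**Step 2: separating the equilibrium part.** Take $f=\mathbf 1_{\{k\}}-1/K$, so that $g_s(x)=P_s(x,k)-1/K$. Put $\sigma_s=\mu_s-\alpha$ and $\nabla g=g(\cdot+1)-g$. The operator $\nabla$ commutes with $P_s$. We have $\|f\|\le1$, $\|\sigma_0\|\le1$ and $\|\nabla f\|^2=2$, so (10) gives
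$$\|g_s\|\le e^{-\rho s},\qquad\|\sigma_s\|\le e^{-\rho s},\qquad\sum_x\Gamma g_s(x)=a\|\nabla g_s\|^2\le2a\,e^{-2\rho s}.\tag{12}$$
Formula (11) becomes
$$\operatorname{Var}m_t(k)=\int_0^te^{-cs}\,[\,w(s)+R_k(s)\,]\,ds,\tag{13}$$
where
$$w(s)=\alpha(H_s)=\frac1K\Big(c\|g_s\|^2+\frac aN\|\nabla g_s\|^2\Big),\qquad R_k(s)=\sigma_{t-s}(H_s)-c\,\sigma_t(k)^2.$$
We need three facts.

(i) *$Kw(0)\le b$, and $0\le w(s+r)\le e^{-2\rho r}w(s)$ for $r,s\ge0$.* The first claim follows from (12). The second is (10) applied to $g_s$ and $\nabla g_s$.

(ii) *$w$ does not depend on $k$, and $\sum_kR_k(s)\le0$.* Indeed, $H_s(x)$ depends on $(x,k)$ only through $x-k$. Its sum over $k$ is therefore constant in $x$, and $\sigma_{t-s}$ vanishes on constants.

(iii) *$|R_k(s)|\le b\,e^{-\rho t}$.* Since $\sigma_t(k)=\sigma_{t-s}(g_s)$, we have $R_k(s)=\sigma_{t-s}(F)$ with
$$F=c\,g_s\cdot\big(g_s-\sigma_t(k)\big)+\frac1N\Gamma g_s.$$
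Here $g_s(x)-\sigma_t(k)=P_s(x,k)-\mu_t(k)$ lies in $[-1,1]$, and $\Gamma g_s\ge0$. By (12),
$$\|F\|\le c\|g_s\|+\frac1N\sum_x\Gamma g_s(x)\le b\,e^{-\rho s}.$$
Cauchy–Schwarz and $\|\sigma_{t-s}\|\le e^{-\rho(t-s)}$ give the claim.

**Step 3: conclusion.** As $t\to\infty$, the left side of (13) tends to $V$, because the chain is finite and irreducible. By (iii), the contribution of $R_k$ is at most $be^{-\rho t}(1-e^{-ct})/c$ in absolute value, which tends to 0. Hence
$$V=\int_0^\infty e^{-cs}w(s)\,ds.$$
By (i), the part of this integral beyond $t$ lies in $[0,e^{-(c+2\rho)t}V]$. This proves (5).

Summing (13) over $k$ and using (ii) gives
$$\mathbb E\|m_t-\mu_t\|^2=\sum_k\operatorname{Var}m_t(k)\le K\int_0^te^{-cs}w(s)\,ds.$$
The right side is at most $KV$. By (i) it is also at most $b\int_0^te^{-2\rho s}ds$. This proves (6), and the limit $KV$ follows from (5). ∎

## 5. The statements of [1] in their original form

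Nothing in this section is needed for Theorems A and B.

### 5.1. The upper bounds of Theorem 1.9

Let $\kappa=(K+1)\sqrt{K-1}/K^{3/2}$. Then $\kappa\ge1$, because $(K+1)^2(K-1)-K^3=K^2-K-1>0$. The constants of [1] are
$$C_{K,N}=\frac{2a+c}N+c\kappa,\qquad D_K=2(a+p\kappa),$$
together with a constant $E_K>0$. The two upper bounds asserted there are
$$|\operatorname{Var}m_t(k)-V|\le C_{K,N}\,\frac{e^{-ct}-e^{-\rho t}}{\rho-c}+e^{-ct}V\tag{14}$$
and, for every law $\nu$ on $G$,
$$\mathbb E\|m_t-\nu P_t\|\le\sqrt{\frac KN}\Big(D_K\frac{1-e^{-\rho t}}\rho+E_K\Big)^{1/2}+e^{-\rho t}\|m_0-\nu\|+o(N^{-1/2}).\tag{15}$$

The fraction in (14) equals $\int_0^te^{-cs}e^{-\rho(t-s)}ds$, which also defines it when $\rho=c$. This integral is at least $e^{-\rho t}(1-e^{-ct})/c$. Since $b\le C_{K,N}$, (5) implies (14).

The triangle inequality, Jensen's inequality, (6) and (10) give
$$\mathbb E\|m_t-\nu P_t\|\le\Big(b\,\frac{1-e^{-2\rho t}}{2\rho}\Big)^{1/2}+e^{-\rho t}\|m_0-\nu\|.$$
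Now $Nb\le2a+4p\le KD_K$ and $1-e^{-2\rho t}\le2(1-e^{-\rho t})$. So (15) holds even with $E_K$ and the remainder deleted.

### 5.2. The lower bound of Theorem 1.9, and Theorems 1.1 and 1.8

Let $\sigma$ be a difference of two laws on $G$, and put $\hat\sigma=\sum_x\sigma(x)e^{2\pi ix/K}$. Keeping only the frequencies $\pm1$ in Parseval's identity gives the left inequality below, and (10) gives the right one:
$$\sqrt{2/K}\;|\hat\sigma|\,e^{-\rho t}\le\|\sigma P_t\|\le\|\sigma\|\,e^{-\rho t}.\tag{16}$$
For $\sigma=m_0-\nu$ we have $\sigma P_t=\mathbb E\,m_t-\nu P_t$. Jensen's inequality then gives
$$\sqrt{2/K}\;|\hat\sigma|\,e^{-\rho t}\le\mathbb E\|m_t-\nu P_t\|.\tag{17}$$
The constant $\sqrt{2/K}$ is optimal, since equality holds at $t=0$ when $\sigma(x)$ is proportional to $\cos(2\pi x/K)$.

The arXiv text of [1] prints these lower bounds with the constant 1, and in that form they are false. Take $m_0=\delta_0$, $\nu=\alpha$ and $t=2\pi/K$, so that $\hat\sigma=1$. Every law on $G$ lies within distance $\sqrt{1-1/K}$ of $\alpha$. The printed bounds would therefore give
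$$e^{-2\pi\rho/K}\le\sqrt{1-1/K}.$$
For fixed $\theta$ the left side is $1-O(K^{-3})$, so this fails for large $K$. Theorem 1.9 also prints the frequency as $t$ instead of $2\pi/K$, and our choice of $t$ covers both readings.

For total variation, testing against $e^{2\pi ix/K}$ and applying Cauchy–Schwarz give, respectively, the two sides of
$$\tfrac12|\hat\sigma|\,e^{-\rho t}\le\|\sigma P_t\|_{\rm TV}\le\tfrac{\sqrt K}2\|\sigma\|\,e^{-\rho t}.$$
The printed lower constant $\sqrt K/2$ fails at $t=0$ for $\sigma=\delta_0-\alpha$. The worst-case bounds of Theorem 1.1 are correct as printed. They follow by taking $\sigma=\delta_0-\alpha$ in our lower bounds and using $\|\nu-\alpha\|\le\sqrt{1-1/K}$ in the upper bounds.

### 5.3. The expansion in $1/N$ (Theorem 1.6 and Corollary 1.7)

Put $q=p/a$, $d=k(K-k)$ and $\varepsilon=\beta-2=2q/(N-1)$. Using $(K/2-k)^2=K^2/4-d$, expand (3) as
$$
\begin{aligned}
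Kh(k)&=\frac{\tanh(u/2)}{u/2}\cdot\frac{(Ku/2)\cosh((K/2-k)u)}{\sinh(Ku/2)}\\
&=\Big(1-\frac{u^2}{12}+\frac{u^4}{120}\Big)\Big(1+\frac{K^2-6d}{12}u^2+\frac{30d^2-K^4}{720}u^4\Big)+O(u^6).
\end{aligned}
$$
Since $\varepsilon=2\cosh u-2$, we have $u^2=\varepsilon-\varepsilon^2/12+O(\varepsilon^3)$. Hence
$$Kh(k)=1+\frac{K^2-1-6d}{12}\,\varepsilon+\frac{30d(d+2)-(K^2-1)(K^2+11)}{720}\,\varepsilon^2+O(\varepsilon^3).$$
Substituting in (2) gives Theorem 1.6:
$$C(k)=\frac1{KN}\Big(\mathbf 1_{\{k=0\}}-\frac1K+\frac{K^2-1-6d}{6K}\,q\Big)+\frac{30d(d+2)-(K^2-1)(K^2+11)}{180\,K^2N^2}\,q^2+O(N^{-3}).$$
Taking $k=0$ and applying Jensen's inequality,
$$\mathbb E_{\nu_N}\|\eta/N-\alpha\|\le\sqrt{KV}=\sqrt{\frac{K-1}{KN}\Big(1+\frac{q(K+1)}6\Big)}+O(N^{-3/2}).$$
This is Corollary 1.7 with the leading constant divided by $\sqrt K$.

### 5.4. Symmetry, monotonicity and reversibility

Parts (b) and (c) of Theorem 1.2, rotation invariance and the mean $1/K$, were obtained at the start of Section 3. By (2) and (3), $C(k)=C(K-k)$, and $C(k)$ is strictly decreasing for $0\le k\le K/2$. These are Corollaries 1.3 and 1.5.

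Part (a) of Theorem 1.2 says that the chain is reversible only for $K=3$, $\theta=1$. It is independent of everything above, and for completeness we repeat the argument of [1, 2].

- If $K\ge4$, the move $(N-1)\delta_0+\delta_2\to N\delta_0$ has rate $p$ and its reverse has rate 0.
- If $K=3$, start from $N\delta_0$ and send one particle around the triangle. The products of the rates in the two directions are $N(1+p)$ and $N\theta^2(\theta+p)$. They agree only for $\theta=1$.
- If $K=3$ and $\theta=1$, the weights $\prod_x\prod_{l=0}^{\eta(x)-1}\frac{1+lc/2}{l+1}$ satisfy detailed balance for the rates $\eta(x)(1+c\,\eta(y)/2)$.
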